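# A short proof of the Beyn–Hüls reduction theorem for homoclinic tangencies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beyn and Hüls proved that the orbits staying near a homoclinic tangency are described by bifurcation equations indexed by a subshift. We give a self-contained proof consisting of two short compactness arguments and one contraction. It yields an exact bijection between orbits and zeros of the bifurcation equations. The expansion of these equations follows from a telescoping sum.

## 1. The theorem

Let $\Lambda_0\subset\mathbb R$ be an open neighbourhood of $0$. Let $f\in C^\infty(\mathbb R^k\times\Lambda_0,\mathbb R^k)$, with each $f(\cdot,\lambda)$ a diffeomorphism. A *$\lambda$-orbit* is a sequence $(y_n)_{n\in\mathbb Z}$ with $y_{n+1}=f(y_n,\lambda)$. We assume:

- **(H1)** $f(0,0)=0$, and $A=f_x(0,0)$ has no eigenvalue of modulus one.
- **(H2)** There is a $0$-orbit $\bar x\ne0$ with $\bar x_n\to0$ as $|n|\to\infty$.
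- **(H3)** With $A_n=f_x(\bar x_n,0)$, the bounded solutions of $z_{n+1}=A_nz_n$ form a line $\mathbb Ru$.

These are hypotheses A1–A3 and B4 of [1], after translating the fixed point and the critical parameter to $0$. We will not need the branch of fixed points.

The bounded solutions of the adjoint equation $w_{n-1}=A_n^Tw_n$ also form a line $\mathbb Rw$, and $\bar x,u,w$ decay exponentially (see §2). Normalise $u$ and $w$ in $\ell^2$ and put
$$
c_\lambda=\sum_n\langle w_n,f_\lambda(\bar x_n,0)\rangle,\qquad
c_x=\tfrac12\sum_n\langle w_n,f_{xx}(\bar x_n,0)[u_n,u_n]\rangle .
$$

Write $H=\{\bar x_n:n\in\mathbb Z\}\cup\{0\}$ and $X=\ell^\infty(\mathbb Z,\mathbb R^k)$. Sequences carry the supremum norm $\|\cdot\|$, and $\beta$ is the shift, $(\beta y)_n=y_{n+1}$. For $I\subset\mathbb Z$ and $\tau\in\ell^\infty(I)$ define $p_I,v_I(\tau)\in X$ by
$$
(p_I)_n=\sum_{\ell\in I}\bar x_{n-\ell},\qquad v_I(\tau)_n=\sum_{\ell\in I}\tau_\ell u_{n-\ell}.
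$$
Thus $p_I$ has a hump at each time in $I$.

Call $I$ *$N$-separated* if distinct elements differ by at least $N$. The empty set is allowed. In [1] these sets are encoded by a subshift $\Omega_N$, through the bijection $s\mapsto\{n:s_n=1\}$. We use the sets directly.

**Theorem.** *There are $\rho_0,\alpha,C>0$, an integer $N_0\ge2$ and, for every $N_0$-separated $I$, smooth maps*
$$
(x_I,g_I):\{(\tau,\lambda)\in\ell^\infty(I)\times\mathbb R:\ \|\tau\|,|\lambda|<\rho_0\}\to X\times\ell^\infty(I)
$$
*with the following properties.*

**(a)** *Inside any prescribed neighbourhoods there are open neighbourhoods $U$ of $H$ and $\Lambda$ of $0$, together with $N\ge N_0$ and $\rho\in(0,\rho_0)$, such that for each $\lambda\in\Lambda$ the map*
$$
(I,\tau)\mapsto y_I(\tau,\lambda):=p_I+v_I(\tau)+x_I(\tau,\lambda)
$$
*is a bijection from*
$$
\{(I,\tau):\ I\text{ is }N\text{-separated},\ \ |\tau_\ell|<\rho\text{ for all }\ell\in I,\ \ g_I(\tau,\lambda)=0\}
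$$
*onto the set of $\lambda$-orbits contained in $U$.*

**(b)** $x_{I-1}(\beta\tau,\lambda)=\beta x_I(\tau,\lambda)$ *and* $g_{I-1}(\beta\tau,\lambda)=\beta g_I(\tau,\lambda)$.

**(c)** *For every $N\ge N_0$, every $N$-separated $I$ and every $\ell\in I$,*
$$
|g_I(\tau,\lambda)_\ell-c_\lambda\lambda-c_x\tau_\ell^2|
\le C\big(\lambda^2+|\lambda|\,\|\tau\|+\|\tau\|^3+e^{-\alpha N/2}\big).
$$

### Previous results

The main theorem of Beyn and Hüls [1, Theorem 1] provides $N,U,\Lambda$, smooth maps $x_I,g_I$ and radii $0<r_\tau\le\rho_\tau$ such that, for $\lambda\in\Lambda$:

1. Every $\lambda$-orbit in $U$ is, up to a shift, $y_I(\tau,\lambda)$ for an $N$-separated $I$ and a zero of $g_I$ with $\|\tau\|\le\rho_\tau$.
2. Every such zero with $\|\tau\|\le r_\tau$ gives a $\lambda$-orbit in $U$.

Part (a) implies this with $\rho_\tau=\rho$, any $r_\tau\in(0,\rho)$, and no shift. Parts (b) and (c) are their Theorem 5.

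The proof in [1, §§5–6] is the only earlier proof of this statement that I know. Related reductions come from Lin's method [5]. Knobloch developed it for maps [3] and applied it to quadratic tangencies [4], and Rademacher [8] treated heteroclinic networks of flows with tangencies. That method matches boundary value problems using exponential dichotomies or trichotomies. It also gives leading terms of the interaction between humps, which are not part of the theorem above.

### What is new

The main contribution is the proof, which simplifies [1] in three places.

- **Uniform invertibility.** In [1, Lemmas 14, 16, 17] this requires dichotomies, weighted estimates, and approximate left and right inverses. Lemma 1 below reduces it by compactness to the cases of no hump and one hump.
- **Coding of orbits.** Lemma 2, again by compactness, replaces the boundary value analysis of [1, Lemma 13] and the estimates built on it.
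- **Coordinates.** We read $\tau_\ell$ from the single point $y_\ell$, whereas [1] solves an infinite linear system for $\tau$. Our maps are therefore normalised differently from those constructed in [1]. This choice makes the exact bijection in (a) immediate.

The only tools quoted are the contraction principle, the implicit function theorem, and the Fredholm alternative: a compact perturbation of an invertible operator is Fredholm of index zero. The price of using compactness is that the constants are not explicit. Section 6, which is not needed for the theorem, addresses three points left open in [1, Remarks 2 and 6].

Several ideas are borrowed. Working in $\ell^\infty$ follows Palmer [6] and [1]. Allowing one jump per hump, in a fixed direction, is Lin's idea [5]. Translating and passing to a pointwise limit is the Favard, or limit operator, argument (see [2]), also familiar from multibump constructions in PDE. Shrinking $U$ to enforce a minimal return time is done in [1], which draws on [7].

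## 2. Standard facts about one hump

The facts in this section are well known [6]. We include proofs to be self-contained. Let
$$
(L_0z)_n=z_{n+1}-Az_n,\qquad (Lz)_n=z_{n+1}-A_nz_n .
$$
By (H1), $L_0$ is invertible on $X$. Its inverse is convolution with
$$
G_j=A^{j-1}P\quad(j\ge1),\qquad G_j=-A^{j-1}(1-P)\quad(j\le0),
$$
where $P$ is the stable spectral projection of $A$. Fix $\alpha>0$ with $\Gamma:=\sum_je^{\alpha|j|}|G_j|<\infty$.

**Decay.** Suppose $z\in X$ solves $z_{n+1}=(A+B_n)z_n$, where $B_n\to0$ as $|n|\to\infty$. Put $\omega_n=e^{\alpha\min(|n|,R)}$ and $S=\sup_n\omega_n|z_n|<\infty$. From $z_n=\sum_mG_{n-m}B_mz_m$ we get
$$
S\le\sup_m\Gamma|B_m|\,\omega_m|z_m|\le\max(S/2,C').
$$
Here $C'$ accounts for the finitely many $m$ with $\Gamma|B_m|>1/2$ and is independent of $R$. Letting $R\to\infty$ gives $|z_n|\le C'e^{-\alpha|n|}$.

This applies to $u$, and to $\bar x$ with $A+B_n=\int_0^1f_x(t\bar x_n,0)\,dt$. After transposing and reversing time, it also applies to bounded solutions of the adjoint equation.

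**The adjoint solution.** On the space $c_0$ of null sequences, $L_0$ is invertible, and $L-L_0$ is compact because $A_n\to A$. So $L$ has index zero on $c_0$, with kernel $\mathbb Ru$. The annihilator of its range is therefore a line $\mathbb Rw$ in $c_0^*=\ell^1$. This line consists exactly of the summable, equivalently the bounded, solutions of the adjoint equation. For every sequence $z$,
$$
\langle w_n,(Lz)_n\rangle=\langle w_n,z_{n+1}\rangle-\langle w_{n-1},z_n\rangle. \tag{1}
$$
Since the $A_n$ are invertible, $u_0\neq0$ and $w_0\ne0$.

## 3. Construction of $x_I$ and $g_I$

Orbits are the zeros of $F(y,\lambda)_n=y_{n+1}-f(y_n,\lambda)$. At each hump we drop one scalar equation and prescribe one coordinate instead.

Let $\Pi$ be the orthogonal projection onto $w_0^\perp$, and let $\theta(a)=\langle u_0,a-\bar x_0\rangle/|u_0|^2$ for $a\in\mathbb R^k$. Define $\Phi_I:X\times\ell^\infty(I)\times\Lambda_0\to X$ by
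$$
\Phi_I(y,\tau,\lambda)_n=
\begin{cases}
F(y,\lambda)_n,&n\notin I,\\
\Pi F(y,\lambda)_n+(\theta(y_n)-\tau_n)\,w_0,&n\in I.
\end{cases}
$$
This map is smooth, since all derivatives of $f$ are uniformly continuous on compact sets. The two summands in the second line are orthogonal, so both vanish at a zero of $\Phi_I$. Put
$$
D_I=\partial_y\Phi_I(p_I,0,0).
$$

We write $I_j\to I$ for pointwise convergence of indicator functions. Every sequence of subsets of $\mathbb Z$, and every bounded sequence in $X$, has a pointwise convergent subsequence. Since $\bar x$ is summable and $(D_Iz)_n$ involves only $z_n$ and $z_{n+1}$,
$$
I_j\to I,\ \ z^j\to z\text{ pointwise}\quad\Longrightarrow\quad
p_{I_j}\to p_I,\ \ D_{I_j}z^j\to D_Iz\text{ pointwise}. \tag{2}
$$

**Lemma 1.** *There are $N_0$ and $K$ such that $D_I$ is invertible, with $\|D_I^{-1}\|\le K$, for all $N_0$-separated $I$.*

*Proof.* First, $D_I$ is injective if $I$ has at most one element. Indeed, $D_\emptyset=L_0$, and by translation the remaining case is $I=\{0\}$. If $D_{\{0\}}z=0$, then
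$$
(Lz)_n=0\ \ (n\ne0),\qquad \Pi(Lz)_0=0,\qquad\langle u_0,z_0\rangle=0 .
$$
Summing (1) over $\mathbb Z$ gives $\langle w_0,(Lz)_0\rangle=0$. Hence $Lz=0$, so $z\in\mathbb Ru$, and $\langle u_0,z_0\rangle=0$ forces $z=0$.

Next, there are $N_0,K$ such that $\|z\|\le K\|D_Iz\|$ for all $z\in X$ and all $N_0$-separated $I$. Otherwise there are $j$-separated sets $I_j$ and $z^j\in X$ with $\|z^j\|=1$ and $\|D_{I_j}z^j\|\to0$. Translate so that $|z^j_0|\ge1/2$, and pass to a subsequence with pointwise limits $I$ and $z$. Then $I$ has at most one element, $z\ne0$, and $D_Iz=0$ by (2). This is a contradiction.

It remains to prove surjectivity. If $I$ is finite, the coefficients of $D_I-L_0$ tend to zero as $|n|\to\infty$, so this operator is compact. The injective operator $D_I$ is then onto by the Fredholm alternative. For general $I$ and $h\in X$, solve $D_{I\cap[-j,j]}z^j=h$. Since $\|z^j\|\le K\|h\|$, a subsequence converges pointwise to some $z\in X$, and $D_Iz=h$ by (2). ∎

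Fix $\delta\in(0,1]$ with $[-\delta,\delta]\subset\Lambda_0$ such that, for all $I$,
$$
\|\partial_y\Phi_I(y,\tau,\lambda)-D_I\|\le\frac1{2K}\qquad\text{if }\|y-p_I\|\le\delta,\ |\lambda|\le\delta. \tag{3}
$$
This is possible because the left side is at most $\sup_n|f_x(y_n,\lambda)-f_x((p_I)_n,0)|$ and the $p_I$ are uniformly bounded.

**The residual.** Let $I$ be $N$-separated, $\|\tau\|\le1$ and $|\lambda|\le\delta$. Put
$$
\eta=e^{-\alpha N/2},\qquad\sigma=|\lambda|+\|\tau\|^2+\eta .
$$
From now on, constants in $O(\cdot)$ are independent of $I,N,n,\tau,\lambda$.

Let $\ell\in I$ be nearest to $n$. All other points of $I$ are at distance at least $N/2$ from $n$, so exponential decay gives
$$
(p_I+v_I(\tau))_j=\bar x_{j-\ell}+\tau_\ell u_{j-\ell}+O(\eta)\qquad(j=n,\,n+1). \tag{4}
$$
Also $f(\bar x_i+tu_i,\lambda)=\bar x_{i+1}+tu_{i+1}+O(t^2+|\lambda|)$ and $\theta(\bar x_0+tu_0)=t$. Therefore
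$$
\Phi_I(p_I+v_I(\tau),\tau,\lambda)=O(\sigma). \tag{5}
$$
For $I=\emptyset$ this holds because $f(0,\lambda)=O(|\lambda|)$. As $v_I(\tau)=O(\|\tau\|)$, we also have $\Phi_I(p_I,\tau,\lambda)=O(\|\tau\|+\sigma)$.

**The contraction.** Enlarge $N_0$ and choose $\rho_0\in(0,\delta)$ so that
$$
\|v_I(\tau)\|\le\delta,\qquad K\|\Phi_I(p_I,\tau,\lambda)\|\le\delta/4
$$
whenever $I$ is $N_0$-separated and $\|\tau\|,|\lambda|<\rho_0$. By (3), the map
$$
T(y)=y-D_I^{-1}\Phi_I(y,\tau,\lambda)
$$
is a $\frac12$-contraction of the ball $\|y-p_I\|\le\delta$ into its interior. Hence
$$
\Phi_I(\cdot,\tau,\lambda)\text{ has exactly one zero }y_I(\tau,\lambda)\text{ with }\|y_I(\tau,\lambda)-p_I\|\le\delta. \tag{6}
$$
By (3), $\partial_y\Phi_I$ is invertible at this zero, so $y_I$ is smooth by the implicit function theorem. Define
$$
x_I(\tau,\lambda)=y_I(\tau,\lambda)-p_I-v_I(\tau),\qquad
g_I(\tau,\lambda)_\ell=-\langle w_0,F(y_I(\tau,\lambda),\lambda)_\ell\rangle .
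$$
These maps are smooth, and $g_I=0$ consists of the dropped equations. Thus **$y_I(\tau,\lambda)$ is a $\lambda$-orbit if and only if $g_I(\tau,\lambda)=0$.**

Uniqueness in (6) proves **(b)**. Finally, for $q=p_I+v_I(\tau)$ the contraction property gives $\|y_I-q\|\le2\|T(q)-q\|$. So (5) yields
$$
x_I(\tau,\lambda)=O(\sigma). \tag{7}
$$

## 4. Proof of (a)

The set $H$ is compact. The points $\bar x_n$ are nonzero and distinct, and accumulate only at $0$. Choose $d>0$ so that every point of $H$ other than $\bar x_0$ is at distance at least $4d$ from $\bar x_0$.

Let $B$ be the open ball of radius $2d$ about $\bar x_0$, and let $V_\varepsilon$ be the open $\varepsilon$-neighbourhood of $H$. For $\varepsilon\le d$,
$$
a\in V_\varepsilon\quad\Longrightarrow\quad|a-\bar x_0|<d\ \text{ or }\ |a-\bar x_0|>3d. \tag{8}
$$
The *itinerary* of a sequence $y$ is $I(y)=\{n:y_n\in B\}$.

**Lemma 2.** *For all sufficiently small $\varepsilon>0$, every $\lambda$-orbit $y$ in $V_\varepsilon$ with $|\lambda|<\varepsilon$ satisfies $\|y-p_{I(y)}\|\le\delta$.*

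*Proof.* Otherwise there are $\varepsilon_j\to0$, $\lambda_j\to0$ and $\lambda_j$-orbits $y^j$ in $V_{\varepsilon_j}$ that violate the bound. Translate so that $|y^j_0-(p_{I(y^j)})_0|>\delta$. A subsequence converges pointwise to a $0$-orbit $y$ in $H$.

Such an orbit is zero or a translate of $\bar x$, and in either case $y=p_{I(y)}$. No $y_n$ lies on $\partial B$, so $I(y^j)\to I(y)$. By (2), both $y_0^j$ and $(p_{I(y^j)})_0$ tend to $y_0$, a contradiction. ∎

**Choice of $\rho$ and $N$.** Fix $\varepsilon\le d$ as in Lemma 2, as small as desired, and put $V=V_\varepsilon$. By (4) and (7), for any sufficiently small $\rho<\min(\rho_0,\varepsilon)$ and any sufficiently large $N\ge N_0$,
$$
|y_I(\tau,\lambda)_n-\bar x_{n-\ell}|<\varepsilon
$$
whenever $I$ is $N$-separated, $\|\tau\|,|\lambda|\le\rho$, and $\ell\in I$ is nearest to $n$. For $I=\emptyset$, read $0$ in place of $\bar x_{n-\ell}$. For all these $I,\tau,\lambda$ it follows that
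$$
y_I(\tau,\lambda)\text{ lies in }V\text{ and has itinerary }I. \tag{9}
$$

**Choice of $U$ and $\Lambda$.** Let $f^j(\cdot,\lambda)$ denote the $j$-th iterate, and set
$$
U=(V\setminus\overline B)\ \cup\ \big\{a\in V\cap B:\ |\theta(a)|<\rho,\ \ f^j(a,0)\notin\overline B\text{ for }0<j<N\big\}.
$$
This is an open neighbourhood of $H$. Choose an open interval $\Lambda\subset(-\rho,\rho)$ about $0$, as small as desired, such that
$$
|f^j(a,\lambda)-f^j(a,0)|<d\qquad(a\in V,\ \lambda\in\Lambda,\ 0<j<N).
$$
Let $\lambda\in\Lambda$ and let $y$ be a $\lambda$-orbit in $V$. For $0<j<N$, (8) shows that $f^j(y_\ell,0)\notin\overline B$ if and only if $y_{\ell+j}\notin B$. Hence
$$
y\text{ lies in }U\iff I(y)\text{ is }N\text{-separated and }|\theta(y_\ell)|<\rho\text{ for all }\ell\in I(y). \tag{10}
$$

**The bijection.** Let $(I,\tau)$ belong to the set in (a). Then $y=y_I(\tau,\lambda)$ is a $\lambda$-orbit with $\theta(y_\ell)=\tau_\ell$ for $\ell\in I$. By (9) and (10), it has itinerary $I$ and lies in $U$. In particular $y$ determines $I$ and $\tau$, so the map is injective.

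Conversely, let $y$ be a $\lambda$-orbit in $U$. Put $I=I(y)$ and $\tau_\ell=\theta(y_\ell)$. By (10), $I$ is $N$-separated and $|\tau_\ell|<\rho$. We have $\Phi_I(y,\tau,\lambda)=0$ by definition, and $\|y-p_I\|\le\delta$ by Lemma 2. So $y=y_I(\tau,\lambda)$ by (6). Since $y$ is an orbit, $g_I(\tau,\lambda)=0$. ∎

## 5. Proof of (c)

By (b) we may take $\ell=0$. Put $y=y_I(\tau,\lambda)$, $z=y-\bar x$ and $m=\lfloor N/2\rfloor$. Let
$$
E=\lambda^2+|\lambda|\,\|\tau\|+\|\tau\|^3+\eta,
$$
and note that $\|\tau\|\sigma+\sigma^2=O(E)$.

For $|n|\le m$, the point $0$ is a nearest point of $I$ to $n$. So (4) and (7) give $z_n=\tau_0u_n+O(\sigma)$. For these $n$, Taylor's formula gives
$$
\begin{aligned}
-F(y,\lambda)_n&=-(Lz)_n+\lambda f_\lambda(\bar x_n,0)+\tfrac12f_{xx}(\bar x_n,0)[z_n,z_n]
+O\big(\lambda^2+|\lambda||z_n|+|z_n|^3\big)\\
&=-(Lz)_n+\lambda f_\lambda(\bar x_n,0)+\tfrac12\tau_0^2f_{xx}(\bar x_n,0)[u_n,u_n]+O(E).
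\end{aligned}
$$
Take the inner product with $w_n$ and sum over $|n|\le m$.

On the left only $n=0$ contributes, and it gives $g_I(\tau,\lambda)_0$. By (1), the terms containing $Lz$ telescope to
$$
\langle w_{-m-1},z_{-m}\rangle-\langle w_m,z_{m+1}\rangle=O(\eta),
$$
since $z$ is uniformly bounded. The next two sums equal $c_\lambda\lambda$ and $c_x\tau_0^2$, up to tails of size $O(\eta)$. The errors sum to $O(E)$ because $w$ is summable. This proves (c) and completes the proof of the theorem. ∎

## 6. Three complements

Beyn and Hüls [1, Remarks 2 and 6] leave open whether one can take $r_\tau=\rho_\tau$, whether the maps depend continuously on the symbol sequence, and how to estimate derivatives in (c). For the maps constructed here we have the following.

### Equal radii

*One can take $r_\tau=\rho_\tau$ if the neighbourhood $U$ is not required to be open. If $c_x\ne0$, one can do so with $U$ open.*

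For the first claim, replace $|\theta|<\rho$ and $|\tau_\ell|<\rho$ by non-strict inequalities throughout §4. The new $U$ contains the old one, and the proof is unchanged.

For the second, take $\rho\le|c_x|/(2C)$. By (c), every zero with $\|\tau\|\le\rho$ then satisfies $\|\tau\|^2=O(|\lambda|+\eta)$. Taking $N$ large and then $\Lambda$ small forces $\|\tau\|<\rho$, so (a) covers all zeros in the closed ball.

### Continuity in the symbol sequence

*Suppose that $I_j\to I$, $\lambda_j\to\lambda$, and $\tau^j_\ell\to\tau_\ell$ for each $\ell\in I$, with all arguments in the domains of the theorem. Then $y_{I_j},x_{I_j},g_{I_j}$ at $(\tau^j,\lambda_j)$ converge componentwise to $y_I,x_I,g_I$ at $(\tau,\lambda)$.*

By (2), any pointwise limit point $y$ of the bounded sequence $y_{I_j}(\tau^j,\lambda_j)$ satisfies $\|y-p_I\|\le\delta$. Passing to the limit in each equation gives $\Phi_I(y,\tau,\lambda)=0$. So $y=y_I(\tau,\lambda)$ by (6). The claims for $x$ and $g$ follow from their definitions, using dominated convergence for $v$.

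### Derivative estimates

*Let $I$ be $N$-separated with $N\ge N_0$. Put $R(\tau,\lambda)_\ell=g_I(\tau,\lambda)_\ell-c_\lambda\lambda-c_x\tau_\ell^2$ and $\kappa=e^{-\alpha N/6}$. Then, uniformly in $I$ and $N$,*
$$
\|\partial_\tau R\|=O(|\lambda|+\|\tau\|^2+\kappa^2),\qquad
\|\partial_\lambda R\|+\|\partial_\tau^2R\|=O(|\lambda|+\|\tau\|+\kappa).
$$

The derivatives of $\Phi_I$ of each order are uniformly bounded on the region in (3), and $\|(\partial_y\Phi_I)^{-1}\|\le2K$ there. Implicit differentiation therefore bounds the derivatives of $R$ up to order three, uniformly in $I$.

Put $t=\rho_0\kappa/2$. For $\|e\|\le1$, (c) gives $R(\pm te,0)=O(t^3)$, $R(0,0)=O(t^3)$ and $R(0,t)=O(t^2)$. Use the first and second central differences in $\tau$, polarisation, and the forward difference in $\lambda$. This gives
$$
\partial_\tau R(0,0)=O(\kappa^2),\qquad\partial_\tau^2R(0,0)=O(\kappa),\qquad\partial_\lambda R(0,0)=O(\kappa).
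$$
Taylor expansion of $\partial_\tau R$, $\partial_\tau^2R$ and $\partial_\lambda R$ about $(0,0)$, together with $2\kappa\|\tau\|\le\kappa^2+\|\tau\|^2$, gives the stated bounds.
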